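\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Comment}{Comment}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\tt arXiv:\nolinkurl{#1}}}
\newcommand{\asl}{\widehat{\mathfrak{sl}}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Fock}{\mathbf{F}}
\newcommand{\val}{\operatorname{val}}

\title{An explicit singular vector and the Misra-Miwa Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}
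\subjclass[2020]{Primary 17B37; Secondary 20G42}

\begin{document}

\begin{abstract}
Ram and Tingley showed that the exponents of $v$ in the Misra-Miwa Fock space are cyclotomic valuations of the norms of singular vectors in $\Delta(\lambda)\otimes V$, where $\Delta(\lambda)$ is a Weyl module and $V$ is the standard module for $U_q(\fgl_N)$. We give a short proof of their theorem directly from the defining relations. The singular vector is written as an alternating sum of words, and the two extreme words supply the numerator and the denominator of its norm.
\end{abstract}

\maketitle

\section{Introduction}

The $v$-deformed Fock space $\Fock_v$ of Hayashi \cite{Hayashi} and Misra and Miwa \cite{MM} is a $U_v(\asl_\ell)$-module with one basis vector $|\lambda\rangle$ for each partition $\lambda$. The generator $F_{\bar i}$ adds a box of color $\bar i$ in all possible ways, and weights each resulting partition $\mu$ by a power of $v$. The exponent is a signed count of removable and addable boxes.

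Ram and Tingley \cite[Theorem 6.1]{RT} found these exponents in the representation theory of $U_q(\fgl_N)$. If $\mu$ is obtained by adding a box to row $k$ of $\lambda$, then $\Delta(\lambda)\otimes V$ contains a singular vector $v_\mu$ of weight $\mu$, normalized by a triangularity condition. Their theorem says that the exponent is the valuation of $(v_\mu,v_\mu)$ at the cyclotomic polynomial $\phi_{2\ell}$. They determine this norm up to a power of $q$ by lifting to a universal Verma module, comparing Shapovalov determinants in three bases, solving the resulting recursion, and specializing.

Here we prove the same theorem by a direct calculation in $\Delta(\lambda)\otimes V$, which also gives the norm exactly:
\[
(v_\mu,v_\mu)=\prod_{a=1}^{k-1}\frac{[d_a-1]}{[d_a]},
\qquad\text{where } d_a=\lambda_a-\lambda_k+k-a .
\]
The point is that tensoring with the highest weight vector of $V$ behaves like one more lowering generator $Y_0$. An alternating sum of words in $Y_0,\ldots,Y_{k-1}$, applied to the highest weight vector $v_\lambda$, is singular because its terms cancel at most four at a time. The word $Y_{k-1}\cdots Y_0$ then gives the numerator above, the word $Y_0\cdots Y_{k-1}$ gives the denominator, and no other word contributes.

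Several earlier works are close to this one. The norms in question go back to Jantzen \cite{Jantzen} in the classical case. Explicit singular vectors are also well known, and come from the lowering operators of Nagel and Moshinsky \cite{NM}, Carter and Lusztig \cite{CL} and, in the quantum case, Brundan \cite{Brundan} and others. Dobrev \cite{Dobrev} wrote singular vectors of Verma modules as sums over orderings of Chevalley generators. Closest to us are Ashton and Mudrov \cite[Section 4]{AM}, who express the singular vectors in the tensor product of $V$ with a Verma module through the dynamical root vectors of \cite{Mudrov1} and use them to study its filtration by highest weight modules, and Doty, Giaquinto and Martin \cite[Section 6]{DGM}, who build such vectors from recursively defined lowering operators. The coefficients in our sum are those obtained by multiplying out the recursion in \cite[Section 3]{Mudrov1}. What we add is the use of $Y_0$ as one of the letters. This merges the lowering operators and the sum over a basis of $V$ into one formula, which is checked without induction and displays the norm. The final count of boxes is the one in \cite{RT}.

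There are other routes to such norms. Mudrov \cite{Mudrov2} expresses the contravariant form on singular vectors through the extremal projector. At $q=1$ the product above is a ratio of dimensions of $\fgl_k$-modules, and can be obtained from Schur's lemma, branching to $\fgl_k$ and Weyl's dimension formula; see Reuvers \cite{Reuvers}. Our calculation needs no determinant, projector, dimension formula or commutation rule for root vectors. Even the Pieri rule serves only to confirm that $v_\mu$ is well defined.

Sections \ref{sec:qgroup} and \ref{sec:fock} set up the notation needed to state the theorem. The statement and the whole proof are in Section \ref{sec:main}.

\section{The quantum group $U_q(\fgl_N)$ and the Shapovalov form}\label{sec:qgroup}

We keep the conventions of \cite{RT}. A general reference is \cite[Chapters 9 and 10]{CP}.

\subsection{The quantum group}
For $n\in\bz$ put $[n]=(q^n-q^{-n})/(q-q^{-1})$. Expanding both sides shows that
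\begin{equation}\label{eq:qid}
[m][n]-[m-1][n-1]=[m+n-1].
\end{equation}
The $\bq(q)$-algebra $U=U_q(\fgl_N)$ has generators $X_a,Y_a$ for $1\le a<N$ and commuting invertible generators $L_1,\ldots,L_N$. With $K_a=L_aL_{a+1}^{-1}$, they satisfy
\begin{gather*}
L_aX_bL_a^{-1}=q^{\delta_{a,b}-\delta_{a,b+1}}X_b,\qquad
L_aY_bL_a^{-1}=q^{\delta_{a,b+1}-\delta_{a,b}}Y_b,\\
X_aY_b-Y_bX_a=\delta_{a,b}\frac{K_a-K_a^{-1}}{q-q^{-1}},\qquad
Y_aY_b=Y_bY_a\quad\text{if } |a-b|\ge2,
\end{gather*}
together with the remaining Serre relations, which we will not use. On a tensor product, $L_a$, $X_a$ and $Y_a$ act respectively by
\begin{equation}\label{eq:coproduct}
L_a\otimes L_a,\qquad X_a\otimes K_a+1\otimes X_a,\qquad Y_a\otimes 1+K_a^{-1}\otimes Y_a .
\end{equation}

\subsection{Representations}
A vector has \emph{weight} $\nu=\nu_1\varepsilon_1+\cdots+\nu_N\varepsilon_N$ if each $L_a$ acts on it by $q^{\nu_a}$. In that case $X_aY_a-Y_aX_a$ acts on it by $[\nu_a-\nu_{a+1}]$. A vector is \emph{singular} if it is killed by every $X_a$. The submodule generated by a singular weight vector is spanned by the images of that vector under monomials in the $Y_a$.

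For a partition $\lambda$ with at most $N$ parts, the \emph{Weyl module} $\Delta(\lambda)$ is the irreducible $U$-module generated by a singular vector $v_\lambda$ of weight $\lambda$. The \emph{standard module} $V=\Delta(\varepsilon_1)$ has basis $v_1,\ldots,v_N$, where $v_b$ has weight $\varepsilon_b$, $Y_av_b=\delta_{a,b}v_{b+1}$ and $X_av_b=\delta_{a+1,b}v_a$.

\subsection{The Shapovalov form}
Let $\omega$ be the anti-involution of $U$ which fixes each $L_a$ and has $\omega(X_a)=Y_aK_a$ and $\omega(Y_a)=K_a^{-1}X_a$. A symmetric bilinear form on a module is \emph{contravariant} if $(w,gw')=(\omega(g)w,w')$ for all $g\in U$. Taking $g=Y_a$ gives
\begin{equation}\label{eq:orth}
(w,Y_aw')=0\qquad\text{whenever $w$ is singular.}
\end{equation}
The \emph{Shapovalov form} is the unique contravariant form on $\Delta(\lambda)$ with $(v_\lambda,v_\lambda)=1$. On $V$ we have $(v_{a+1},v_{a+1})=(K_a^{-1}X_av_{a+1},v_a)=q^{-1}(v_a,v_a)$, so
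\begin{equation}\label{eq:vk}
(v_k,v_k)=q^{1-k}.
\end{equation}
We give $\Delta(\lambda)\otimes V$ the product of the two Shapovalov forms. It is contravariant, as one checks on generators using \eqref{eq:coproduct}.

\begin{Comment}
In \cite{RT} the modules and forms are first defined over $\cA=\bz[q,q^{-1}]$, and the theorem is stated after extending scalars to $\bq(q)$. The extension is the module $\Delta(\lambda)\otimes V$ with the form just described.
\end{Comment}

\section{Partitions and the Misra-Miwa operators}\label{sec:fock}

\subsection{Partitions}
Fix $\ell\ge 2$. The box in row $a$ and column $b$ of a diagram has \emph{content} $b-a$, and its \emph{color} is the class of its content in $\bz/\ell\bz$. A box is \emph{addable} (respectively \emph{removable}) for $\lambda$ if adding it to (respectively removing it from) $\lambda$ gives a partition. Put
\[
c_a=\lambda_a+1-a .
\]
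Then $c_1>c_2>\cdots$. The first box beyond the end of row $a$ has content $c_a$, and the last box of a non-empty row $a$ has content $c_a-1$.

\subsection{Fock space}
Suppose that $\mu=\lambda+\varepsilon_k$ is a partition and that the box $\mu/\lambda$ has color $\bar i$. Define
\begin{equation}\label{eq:N}
\begin{aligned}
N^l_{\bar i}(\mu/\lambda)={}&\#\{\text{removable boxes of $\lambda$ of color $\bar i$ in rows $a<k$}\}\\
&-\#\{\text{addable boxes of $\lambda$ of color $\bar i$ in rows $a<k$}\}.
\end{aligned}
\end{equation}
The removable and addable boxes in rows $a<k$ are those of content greater than $c_k$. In the diagrams of \cite[Section 3]{RT} they are the ones to the left of $\mu/\lambda$.

Let $\Fock_v$ be the $\bq(v)$-vector space with basis $|\lambda\rangle$ indexed by all partitions. The \emph{Misra-Miwa operators} $F_{\bar i}$ are defined by
\begin{equation}\label{eq:F}
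F_{\bar i}|\lambda\rangle=\sum_\mu v^{N^l_{\bar i}(\mu/\lambda)}|\mu\rangle,
\end{equation}
summed over the partitions $\mu$ obtained from $\lambda$ by adding a box of color $\bar i$. They are part of the action of the quantum affine algebra on $\Fock_v$, but only \eqref{eq:F} is needed below.

\section{The Misra-Miwa formula for $F_{\bar i}$ from one singular vector}\label{sec:main}

Fix a partition $\lambda$ with fewer than $N$ parts, and put $T=\Delta(\lambda)\otimes V$. The theorem involves the following data.

$\bullet$ The rows containing an addable box of $\lambda$ are $1=k_1<k_2<\cdots$, and $\mu^{(j)}=\lambda+\varepsilon_{k_j}$.

$\bullet$ Recursively, $v_{\mu^{(j)}}\in T$ is the unique singular vector of weight $\mu^{(j)}$ with
\begin{equation}\label{eq:tri}
v_{\mu^{(j)}}\in v_\lambda\otimes v_{k_j}+\sum_{h<j}Uv_{\mu^{(h)}} .
\end{equation}
(Comment \ref{com:welldefined} recalls why there is exactly one.)

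$\bullet$ Its norm is $r_j(\lambda)=(v_{\mu^{(j)}},v_{\mu^{(j)}})\in\bq(q)$.

$\bullet$ For non-zero $r\in\bq(q)$, $\val_{\phi_{2\ell}}r$ is the exponent of the cyclotomic polynomial $\phi_{2\ell}(q)$ in the factorization of $r$.

\begin{Theorem}[{Ram-Tingley \cite[Theorem 6.1]{RT}}]\label{thm:main}
For every $\ell\ge2$ and $\bar i\in\bz/\ell\bz$,
\[
F_{\bar i}|\lambda\rangle=\sum_j v^{\val_{\phi_{2\ell}}r_j(\lambda)}\,|\mu^{(j)}\rangle,
\]
where the sum is over those $j$ for which the box $\mu^{(j)}/\lambda$ has color $\bar i$.
\end{Theorem}

For the proof fix $j$, write $k=k_j$ and $\mu=\mu^{(j)}$, and put $d_a=c_a-c_k$ for $1\le a\le k$. Thus $d_k=0$ and $\lambda_a-\lambda_{a+1}=d_a-d_{a+1}-1$. For $a<k$ we have $\lambda_a>\lambda_k$, so $d_a\ge2$.

Define linear maps $Z_a\colon\Delta(\lambda)\to T$ by $Z_aw=L_aw\otimes v_a$. By \eqref{eq:coproduct},
\[
Y_aZ_aw=Y_aL_aw\otimes v_a+L_{a+1}w\otimes v_{a+1}.
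\]
Since $Y_aL_a=qL_aY_a$, this says that
\begin{equation}\label{eq:YZ}
Y_aZ_a=qZ_aY_a+Z_{a+1}\qquad(1\le a<N).
\end{equation}
Now set $Y_0=Z_1$. This map adds $\varepsilon_1$ to weights. It commutes with every $X_a$, because $X_aY_0w=q^{\delta_{a,1}}X_aL_1w\otimes v_1=Y_0X_aw$. It commutes with $Y_a$ for $a\ge2$, because such a $Y_a$ kills $v_1$ and commutes with $L_1$. So the usual rules extend to the index $0$. Namely, for $a\ge1$ and $b\ge0$ with $b\ne a$:
\begin{enumerate}
\item[(i)] $Y_b$ commutes with $X_a$, and it commutes with $Y_a$ if $|a-b|\ge2$;
\item[(ii)] applying $Y_b$ to a vector of weight $\nu$ increases $\nu_a-\nu_{a+1}$ by $1$ if $|a-b|=1$, and leaves it unchanged otherwise.
\end{enumerate}

\begin{Definition}\label{def:u}
For $s=(s_1,\ldots,s_{k-1})\in\{0,1\}^{k-1}$, form a word $W_s$ as follows. Start with $Y_0$ and, for $a=1,\ldots,k-1$ in turn, write $Y_a$ at the left end if $s_a=1$ and at the right end if $s_a=0$. Read $W_s$ as a map $\Delta(\lambda)\to T$, and put
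\[
u=\sum_{s}\Big(\prod_{a=1}^{k-1}(-1)^{s_a}[d_a-s_a]\Big)W_sv_\lambda .
\]
\end{Definition}

\begin{Example}
For $k=3$,
\begin{align*}
u={}&[d_1][d_2]\,Y_0Y_1Y_2v_\lambda-[d_1-1][d_2]\,Y_1Y_0Y_2v_\lambda\\
&-[d_1][d_2-1]\,Y_2Y_0Y_1v_\lambda+[d_1-1][d_2-1]\,Y_2Y_1Y_0v_\lambda .
\end{align*}
\end{Example}

\begin{Lemma}\label{lem:singular}
The vector $u$ is singular.
\end{Lemma}

\begin{proof}
If $a\ge k$ then $X_a$ commutes with every letter, so $X_au=0$. Let $1\le a<k$, let $W'_s$ be $W_s$ with the letter $Y_a$ erased, and set $s_k=1$. The letter $Y_{a-1}$ appears to the right of $Y_a$ exactly when $s_a=1$, and $Y_{a+1}$ appears to the right of $Y_a$ exactly when $s_{a+1}=0$. Moving $X_a$ through the word by (i) and (ii) therefore gives
\begin{align*}
X_aW_sv_\lambda&=[\lambda_a-\lambda_{a+1}+s_a+1-s_{a+1}]\,W'_sv_\lambda\\
&=[d_a+s_a-d_{a+1}-s_{a+1}]\,W'_sv_\lambda .
\end{align*}
The map $W'_s$ does not depend on $s_a$. When $a<k-1$ it does not depend on $s_{a+1}$ either, since changing $s_{a+1}$ only moves $Y_{a+1}$ across $Y_0,\ldots,Y_{a-1}$, with which it commutes. So we may fix the other entries of $s$ and sum the coefficients over these two.

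Put $e=d_a+s_a$. If $a<k-1$ then, by \eqref{eq:qid}, the sum over $s_{a+1}$ is
\[
[d_{a+1}][e-d_{a+1}]-[d_{a+1}-1][e-d_{a+1}-1]=[e-1].
\]
If $a=k-1$ there is no such sum, and $[e-d_k-s_k]$ is already $[e-1]$. In both cases the remaining sum over $s_a$ is $[d_a][d_a-1]-[d_a-1][d_a]=0$.
\end{proof}

\begin{Proposition}\label{prop:norm}
$\displaystyle r_j(\lambda)=\prod_{a=1}^{k-1}\frac{[d_a-1]}{[d_a]}$.
\end{Proposition}

\begin{proof}
Put $x=v_\lambda\otimes v_k$, so that $Z_kv_\lambda=q^{\lambda_k}x$. We reduce $u$ modulo each of the subspaces
\[
T'=\sum_{a=1}^{N-1}\big(Y_a\Delta(\lambda)\big)\otimes V
\qquad\text{and}\qquad
T''=\sum_{a=1}^{N-1}Y_aT .
\]
By \eqref{eq:orth}, $T'$ is orthogonal to $x$, and $T''$ is orthogonal to every singular vector.

The subspace $T'$ is stable under $Y_1,\ldots,Y_{N-1}$ and contains the image of $Z_bY_a$ for all $a,b\ge1$. Hence it contains $W_sv_\lambda$ unless $Y_0$ is the rightmost letter, that is, unless $W_s=Y_{k-1}\cdots Y_1Z_1$. By \eqref{eq:YZ}, $Y_aZ_av_\lambda\equiv Z_{a+1}v_\lambda$ modulo $T'$. Therefore
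\begin{equation}\label{eq:first}
u\equiv(-1)^{k-1}q^{\lambda_k}\Big(\prod_{a<k}[d_a-1]\Big)x \pmod{T'} .
\end{equation}

The subspace $T''$ contains $W_sv_\lambda$ unless $Y_0$ is the leftmost letter, that is, unless $W_s=Z_1Y_1\cdots Y_{k-1}$. By \eqref{eq:YZ}, $Z_aY_aw\equiv-q^{-1}Z_{a+1}w$ modulo $T''$ for every $w$. Therefore
\begin{equation}\label{eq:second}
u\equiv(-q)^{1-k}q^{\lambda_k}\Big(\prod_{a<k}[d_a]\Big)x \pmod{T''} .
\end{equation}

For $h<j$, the vectors of weight $\mu$ in $Uv_{\mu^{(h)}}$ lie in $T''$, because $\mu\ne\mu^{(h)}$. So \eqref{eq:tri} gives $v_\mu\equiv x$ modulo $T''$. As $u$ and $v_\mu$ are both singular, it follows that $(u,x)=(u,v_\mu)$ and $(x,v_\mu)=r_j(\lambda)$. Compute $(u,x)$ from \eqref{eq:first} and \eqref{eq:vk}, and $(u,v_\mu)$ from \eqref{eq:second}. After cancelling the common factor $(-q)^{1-k}q^{\lambda_k}$, we obtain
\[
\prod_{a<k}[d_a-1]=r_j(\lambda)\prod_{a<k}[d_a]. \qedhere
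\]
\end{proof}

\begin{Comment}\label{com:welldefined}
The Pieri rule (see \cite[Proposition 10.1.16]{CP}) states that $T=\bigoplus_hT_h$ with $T_h\cong\Delta(\mu^{(h)})$. Suppose that $v_{\mu^{(h)}}$ generates $T_h$ for each $h<j$. The singular vectors of weight $\mu$ form the highest weight space of $T_j$, and $\mu$ is not a weight of $T_h$ for $h>j$. So exactly one of them satisfies \eqref{eq:tri}, namely the component of $v_\lambda\otimes v_k$ in $T_j$. It is non-zero by Proposition \ref{prop:norm}, and hence generates $T_j$. Thus the vectors $v_{\mu^{(j)}}$ are well defined.
\end{Comment}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We count as in \cite[Propositions 6.5 and 6.6]{RT}. For $n\ge1$ we have $[n]=q^{1-n}(q^{2n}-1)/(q^2-1)$, and $q^{2n}-1$ has no repeated factors. Since $\ell\ge2$, it follows that $\val_{\phi_{2\ell}}[n]$ is $1$ if $\ell$ divides $n$, and is $0$ otherwise. Let $\bar i$ be the color of $\mu/\lambda$, which is the class of $c_k$. Proposition \ref{prop:norm} gives
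\[
\val_{\phi_{2\ell}}r_j(\lambda)=\#\{a<k: c_a-1\equiv c_k\}-\#\{a<k: c_a\equiv c_k\},
\]
with congruences modulo $\ell$. The first term counts the boxes of color $\bar i$ which are last in a row $a<k$. The second counts the boxes of color $\bar i$ which lie just beyond the end of a row $a<k$.

The last box of row $a$ fails to be removable exactly when $\lambda_a=\lambda_{a+1}$. This is also exactly when the box just beyond row $a+1$ fails to be addable. In that case the two boxes have the same content $c_a-1=c_{a+1}$, and $a+1<k$ because $\lambda_{k-1}>\lambda_k$. The box just beyond row $1$ is always addable. So the non-removable boxes in the first count cancel the non-addable boxes in the second, and what remains is \eqref{eq:N}. Hence $\val_{\phi_{2\ell}}r_j(\lambda)=N^l_{\bar i}(\mu/\lambda)$, and the theorem follows from \eqref{eq:F}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} T. Ashton and A. Mudrov, \emph{On representations of quantum conjugacy classes of $GL(n)$}, \arxiv{1304.7106}.

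\bibitem{Brundan} J. Brundan, \emph{Modular branching rules and the Mullineux map for Hecke algebras of type $A$}, Proc. London Math. Soc. (3) \textbf{77} (1998), 551--581.

\bibitem{CL} R. W. Carter and G. Lusztig, \emph{On the modular representations of the general linear and symmetric groups}, Math. Z. \textbf{136} (1974), 193--242.

\bibitem{CP} V. Chari and A. Pressley, \emph{A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem{Dobrev} V. K. Dobrev, \emph{Singular vectors of quantum group representations for straight Lie algebra roots}, Lett. Math. Phys. \textbf{22} (1991), 251--266.

\bibitem{DGM} S. Doty, A. Giaquinto and S. Martin, \emph{Lowering operators, orthogonal decomposition of tensor space, and quantized Schur--Weyl duality}, \arxiv{2511.00169}.

\bibitem{Hayashi} T. Hayashi, \emph{$q$-analogues of Clifford and Weyl algebras: spinor and oscillator representations of quantum enveloping algebras}, Comm. Math. Phys. \textbf{127} (1990), 129--144.

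\bibitem{Jantzen} J. C. Jantzen, \emph{Zur Charakterformel gewisser Darstellungen halbeinfacher Gruppen und Lie-Algebren}, Math. Z. \textbf{140} (1974), 127--149.

\bibitem{MM} K. C. Misra and T. Miwa, \emph{Crystal base for the basic representation of $U_q(\widehat{\mathfrak{sl}}(n))$}, Comm. Math. Phys. \textbf{134} (1990), 79--88.

\bibitem{Mudrov1} A. Mudrov, \emph{Orthogonal basis for the Shapovalov form on $U_q(\mathfrak{sl}(n+1))$}, \arxiv{1206.3647}.

\bibitem{Mudrov2} A. Mudrov, \emph{Contravariant forms and extremal projectors}, \arxiv{1911.09933}.

\bibitem{NM} J. G. Nagel and M. Moshinsky, \emph{Operators that lower or raise the irreducible vector spaces of $U_{n-1}$ contained in an irreducible vector space of $U_n$}, J. Math. Phys. \textbf{6} (1965), 682--694.

\bibitem{RT} A. Ram and P. Tingley, \emph{Universal Verma modules and the Misra-Miwa Fock space}, Int. J. Math. Math. Sci. \textbf{2010}, Article ID 326247. Numbering follows \arxiv{1002.0558}.

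\bibitem{Reuvers} R. Reuvers, \emph{Minimal output entropy for the channels that add or remove a box of a Young diagram, and a Pauli principle for every permutation symmetry}, \arxiv{2609.33498}.

\end{thebibliography}

\end{document}
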